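\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfq}{\mathsf q}
\newcommand{\sfe}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\tr}{tr}
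\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exponential convergence of large weak solutions to classical solutions in the Euler--Poisson--Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a charged compressible Euler phase with pressure $\rho^\gamma/\gamma$ which exchanges momentum with an incompressible viscous fluid in $\R^3$. For $\gamma\ge 7/6$ we prove that every finite-energy admissible weak solution converges exponentially fast to a classical solution, although convergence to equilibrium is in general no faster than algebraic. No smallness, regularity or localization is assumed, and vacuum is allowed. For $1\le\gamma<7/6$, which includes the isothermal case, the same holds under a time-averaged bound on the density or on the fluid velocity. Consequently the enhanced dissipation known for small smooth solutions persists for large weak solutions: for integrable initial momenta, the velocities, their difference, the electric field and the density decay like $t^{-3/4}$, $t^{-7/4}$, $t^{-11/4}$ and $t^{-13/4}$. For $\gamma>6/5$, solutions with an arbitrarily small Reynolds defect exist for all finite-energy data and are covered by these results.
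\end{abstract}
\textbf{2020 MR Subject Classification:} 35B40, 35D30, 35Q35, 76N10

\section{Introduction}

This paper concerns large weak solutions of the Euler--Poisson--Navier--Stokes (EP-NS) system
\begin{equation}\label{EPNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad (x,t)\in\R^3\times\R_+,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)=\rho E-\rho(u-v),\\
&E=-\nabla U,\qquad -\Delta U=\rho-1,\\
&\partial_tv+\dv(v\otimes v)+\nabla P=\Delta v+\rho(u-v),\qquad \dv v=0,
\end{aligned}\right.
\end{equation}
with far-field state $(\rho,u,v)=(1,0,0)$. The unknowns $\rho$ and $u$ describe a cloud of charged particles, $E$ is its electric field, and $v$ is the velocity of the carrier fluid. The pressure is $p(\rho)=\rho^\gamma/\gamma$ with $\gamma\ge1$.

\paragraph{Related Literature and Objective}
Choi and Jung derived the isothermal system from a kinetic-fluid model \cite{CJ23} and obtained exponential relaxation on the torus \cite{CJ21}. Our starting point is the work of Choi, Tang and Zou \cite{CTZ} in $\R^3$. For $\gamma=1$ and small $H^3$ data they constructed global classical solutions. For small integrable velocities they also found a hierarchy of $L^2$ decay rates: $t^{-3/4}$ for $u$ and $v$, $t^{-7/4}$ for $u-v$, and $t^{-11/4}$ for $\rho-1$. For a related system without the field, see \cite{CJK}.

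Large data have mostly been studied without the carrier fluid. Large smooth solutions of the damped Euler--Poisson system exist when the damping is strong \cite{CJ26,PSX}. Convergence to steady or self-similar states is studied in \cite{HLYY} for one-dimensional entropy solutions, in \cite{CCT} in the Wasserstein distance, and in \cite{ES} by relative entropy. In several dimensions, weak solutions of such systems obey relative energy inequalities \cite{CDGS,LT} but are far from unique \cite{CFGS}. We know of no result on the large-time behavior of weak solutions of \eqref{EPNS}.

For the Navier--Stokes equations alone, small smooth solutions describe the whole large-time dynamics. Every Leray solution eventually becomes one of them \cite{Leray}, and the decay rates hold without smallness \cite{Schonbek,Wiegner}. The Euler phase has no smoothing effect, so Leray's argument does not apply to \eqref{EPNS}. This leaves two questions.
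\begin{enumerate}
\item[(i)] \textbf{The fate of singularities.} Once shocks, vacuum or oscillations are present, do classical solutions still govern the large-time behavior?
\item[(ii)] \textbf{Enhanced dissipation for large data.} The faster rates of \cite{CTZ} come from estimates on derivatives. Do they hold for solutions whose density and particle velocity have no derivatives?
\end{enumerate}
We answer both questions affirmatively, with no further hypothesis when $\gamma\ge7/6$ and under condition \eqref{H} below otherwise.

\paragraph{Notation}
$\PP$ is the Leray projection, $\QQ=I-\PP$, and $J_N$ is the sharp Fourier cut-off to $\{|\xi|\le N\}$. For a matrix-valued measure $A$, $A\ge0$ means symmetric and positive semidefinite, and $A_{ac}$ is its absolutely continuous part. The total variation of a measure is $\|\cdot\|_{TV}$. $\Dv$ is the row-wise divergence in four variables. We put $V(y)=\min\{|y|,|y|^2\}$. Integrals without a domain are over $\R^3$, except in Section \ref{sec:CI}. Constants may always depend on $\gamma$.

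\paragraph{Outline of Paper}
The results are stated in Section \ref{sec:main}. Section \ref{sec:classical} treats small classical solutions, and Section \ref{sec:rel} compares them with weak solutions over a bounded time interval. Exponential convergence is proved in Section \ref{sec:large}, the decay rates in Section \ref{sec:decay}, and existence in Section \ref{sec:exist}.

\section{Main results}\label{sec:main}

Define $H$ by $H''(\rho)=\rho^{\gamma-2}$ and $H(1)=H'(1)=0$. Put $H(\rho|\bar\rho)=H(\rho)-H(\bar\rho)-H'(\bar\rho)(\rho-\bar\rho)$.

A \emph{state} is a triple $W=(E,m,v)$ with $\operatorname{curl}E=0$ and $\dv v=0$, such that $\rho:=1+\dv E$ is a nonnegative function, $m=\rho u$, and
\[
\cE=\int\Big(\frac12\rho|u|^2+H(\rho)+\frac12|E|^2+\frac12|v|^2\Big)dx<\infty .
\]
The dissipation is $D=\int(\rho|u-v|^2+|\nabla v|^2)\,dx$. As usual, the electric force is understood as
\[
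\rho E=E+\dv\MM(E),\qquad \MM(E)=E\otimes E-\tfrac12|E|^2I .
\]

\begin{defn}\label{def}
An \emph{admissible solution} is a family of states $W(t)$, $t\ge0$, weakly continuous in $H^{-2}$, for which there are a constant $\Lambda\ge0$ and measures $\fR(t)\ge0$ with $\|\fR(t)\|_{TV}\le\Lambda e^{-t}$ such that:
\begin{enumerate}
\item[(i)] \eqref{EPNS} holds in distributions, with $\dv\fR$ added to the left side of the second equation;
\item[(ii)] for $s=0$ and almost every $s>0$, called \emph{good times},
\begin{equation}\label{EI}
\cE(t)+\int_s^tD\le\cE(s)+\Lambda e^{-s}\qquad\text{for all }t\ge s .
\end{equation}
\end{enumerate}
\end{defn}

The case $\Lambda=0$ is the usual class of weak solutions with the energy inequality. We allow $\Lambda>0$ in order to have an existence theorem. The relative energy of two states is
\[
\cH(W|\bar W)=\int\Big(\frac12\rho|u-\bar u|^2+H(\rho|\bar\rho)+\frac12|E-\bar E|^2+\frac12|v-\bar v|^2\Big)dx .
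\]

\begin{thm}\label{thm1}
Let $W$ be an admissible solution. If $\gamma<7/6$, assume in addition that
\begin{equation}\label{H}
K:=\limsup_{t\to\infty}\int_t^{t+1}\cK(s)\,ds<\infty,\qquad
\cK:=\min\big\{\|(\rho-2)_+\|_{L^{3/2}},\ \|v\|_{L^\infty}\big\}.
\end{equation}
Then there are $T>0$ and a classical solution $\bar W\in C([T,\infty);H^\infty)$ of \eqref{EPNS}, with $|\bar\rho-1|\le\frac12$, such that
\[
\cH\big(W(t)\,|\,\bar W(t)\big)\le Ce^{-\sigma t}\qquad\text{for all }t\ge T .
\]
The rate $\sigma>0$ depends only on $\gamma$ if $\gamma\ge7/6$, and only on $\gamma$ and $K$ otherwise.
\end{thm}

\begin{rem}
The theorem does not say that $W$ becomes smooth. It says that the whole nonsmooth part of $W$ is exponentially small. Neither uniqueness nor a local entropy inequality is needed.
\end{rem}

\begin{rem}
For the isothermal system of \cite{CTZ}, condition \eqref{H} holds whenever $\rho$ is bounded or $v$ is bounded, with any bound. We have not been able to remove it. For $\gamma=1$ our unconditional estimate \eqref{gain} controls the density in $L^{4/3}$ instead of $L^{3/2}$.
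\end{rem}

The second result is the large-data form of enhanced dissipation.

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $m(0),v(0)\in L^1$. Then
\begin{align*}
\|\sqrt\rho\,u\|_{L^2}+\|v\|_{L^2}&\le C(1+t)^{-3/4},&
\|\sqrt\rho\,u-v\|_{L^2}&\le C(1+t)^{-7/4},\\
\|E\|_{L^2}&\le C(1+t)^{-11/4},&
\Big(\int H(\rho)\,dx\Big)^{1/2}&\le C(1+t)^{-13/4}.
\end{align*}
If $\int m(0)\,dx\ne0$, then $\|\sqrt\rho\,u\|_{L^2}$ and $\|v\|_{L^2}$ are both at least $ct^{-3/4}$ for large $t$.
\end{thm}

\begin{rem}
For bounded densities, $\int H(\rho)\,dx\simeq\|\rho-1\|_{L^2}^2$. The lower bound shows that $\bar W$ in Theorem \ref{thm1} cannot be replaced by the equilibrium.
\end{rem}

Finally, the class in Definition \ref{def} contains solutions for all data.

\begin{thm}\label{thm3}
Let $\gamma>6/5$. For every state $W_0$ and every $\Lambda>0$ there is an admissible solution with $W(0)=W_0$.
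\end{thm}

\paragraph{Idea of Proof}
There are three steps.

First we need dissipation for the density. The usual cross term amounts to testing the momentum equation with $E$, and this is not possible when $\rho u\otimes u$ is only integrable. We use instead the Monge--Amp\`ere test function from Serre's compensated integrability \cite{Serre1,Serre2}. We apply it to the \emph{difference} of the mass-momentum tensors of a weak and a classical solution, and we estimate the errors superlinearly in the relative energy. The outcome is that the relative energy contracts, up to a low-frequency term. Combined with a compactness argument, this also gives $\cE(t)\to0$.

Second, at discrete times we insert the low frequencies of $W$ into a classical solution, as in data assimilation \cite{HOT}. This produces a piecewise classical solution which is exponentially close to $W$ and has exponentially small jumps.

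Third, we remove the jumps. For inertial manifolds this is usually done with a spectral gap \cite{Zelik}, but here the spectrum fills an interval ending at $0$. We use a weight whose growth rate decreases with time, and a discrete Carleman estimate in the spirit of Agmon and Nirenberg \cite{AN}. This requires only $\|\bar W\|_{L^\infty}\in L^2_t$, which follows from finite energy.

\section{Classical solutions near the equilibrium}\label{sec:classical}

\subsection{Spectral analysis}

Every admissible solution satisfies $\partial_tW=LW+\cG$, where
\begin{equation}\label{LG}
\begin{aligned}
LW&=(-\QQ m,\ E-\Delta E-m+v,\ \Delta v-v+\PP m),\\
\cG&=\big(0,\ F-\dv\mathbb S,\ -\PP F-\PP\dv(v\otimes v)\big),\\
F&=(\rho-1)v,\qquad \mathbb S=\rho u\otimes u+(\gamma-1)H(\rho)I-\MM(E)+\fR .
\end{aligned}
\end{equation}
Let $X^j$ be the space of $(E,m,v)\in H^{j+1}\times H^j\times H^j$ with $\operatorname{curl}E=0$ and $\dv v=0$. On $X=X^0$ we use the equivalent Hilbert norm
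\[
\|W\|^2=\|E\|_{H^1}^2+\|m\|_{L^2}^2+\|v\|_{L^2}^2-\int E\cdot m\,dx .
\]
Fourier symbols are measured in the corresponding norm. Put $\xi_*=\min\{|\xi|,1\}$.

\begin{lem}\label{lem:lin}
The operator $e^{tL}$ is normal on $X$, and $e^{t/2}e^{tL}$ is unitary on the gradient part $(E,\QQ m,0)$. Moreover,
\begin{equation}\label{symb}
|e^{t\hat L}|\le Ce^{-c\xi_*^2t},\qquad
|e^{t\hat L}\hat\cG|\le C\big(|\xi|e^{-c\xi_*^2t}+e^{-ct}\big)\big(|\hat{\mathbb S}|+|\widehat{v\otimes v}|+|\hat F|\big).
\end{equation}
\end{lem}

\begin{proof}
The gradient part and the solenoidal part $(0,\PP m,v)$ are orthogonal and invariant. On the first, the flow is a group and a direct computation gives $\frac d{dt}\|W\|^2=-\|W\|^2$. On the second, $L$ is self-adjoint with eigenvalues
\[
\lambda_\pm=-1-\tfrac12|\xi|^2\pm\big(1+\tfrac14|\xi|^4\big)^{1/2},\qquad \lambda_-\le-2,\qquad -\lambda_+\simeq\xi_*^2 .
\]
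The eigenvector for $\lambda_+$ is $(1,1+\lambda_+)$. Hence the component of $(\widehat{\PP F},-\widehat{\PP F})$ along it is $O(\xi_*^2|\hat F|)$, and \eqref{symb} follows.
\end{proof}

\subsection{A priori estimates}

The following is the energy method of \cite[Section 3]{CTZ}, written for general $\gamma$.

\begin{lem}\label{lem:small}
Every sufficiently small $z\in X^4$ generates a global classical solution $\Phi_tz$, which lies in $H^\infty$ if $z$ does. Near $0$ in $X^4$ there is a Lipschitz functional $\cN(z)\simeq\|z\|_{X^4}^2$ such that
\begin{equation}\label{Lyap}
\frac d{dt}\cN+c\,D_4\le0,\qquad D_4:=\|E\|_{H^5}^2+\|u-v\|_{H^4}^2+\|\nabla v\|_{H^4}^2 .
\end{equation}
Moreover, $\|(\rho-1,E,u,v)\|_{L^\infty}^2\le CD_4$.
\end{lem}

\begin{proof}
Let $\varkappa=(\gamma-1)/2$ and $q=(\rho^\varkappa-1)/\varkappa$, with $q=\log\rho$ if $\gamma=1$. The Euler part takes the symmetric form
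\[
\partial_tq+u\cdot\nabla q+(1+\varkappa q)\dv u=0,\qquad
\partial_tu+u\cdot\nabla u+(1+\varkappa q)\nabla q=E-(u-v),
\]
and $\partial_tE=-\QQ(\rho u)$. Local existence and persistence of regularity are standard. We have $\frac d{dt}\cE=-D$. By the usual commutator estimates, up to errors $O(\|W\|_{X^4}D_4)$,
\begin{align*}
\frac12\frac d{dt}\|\partial^\alpha(q,u,v,E)\|_{L^2}^2&=-\|\partial^\alpha(u-v)\|_{L^2}^2-\|\nabla\partial^\alpha v\|_{L^2}^2,&&1\le|\alpha|\le4,\\
-\frac d{dt}\int\partial^\alpha u\cdot\partial^\alpha E&=-\|\partial^\alpha E\|_{H^1}^2+\int\partial^\alpha(u-v)\cdot\partial^\alpha E+\|\partial^\alpha\QQ(u-v)\|_{L^2}^2,&&|\alpha|\le4 .
\end{align*}
In the second line we used $\QQ v=0$, and at top order we moved one derivative onto $E$. For small $\beta>0$, take
\[
\cN=\cE+\frac12\sum_{1\le|\alpha|\le4}\|\partial^\alpha(q,u,v,E)\|_{L^2}^2-\beta\sum_{|\alpha|\le4}\int\partial^\alpha u\cdot\partial^\alpha E .
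\]
This gives \eqref{Lyap} and global existence. The last assertion is Sobolev's inequality.
\end{proof}

\section{Relative energy estimates for weak solutions}\label{sec:rel}

In this section $W$ is an admissible solution and $\bar W$ is a classical solution with $\|\bar W(t)\|_{X^4}\le\delta$, where $\delta$ is small. The choice $\bar W=0$ is allowed. We write
\[
r=\rho-\bar\rho,\qquad \pi=p(\rho)-p(\bar\rho),\qquad a=u-\bar u,\qquad b=v-\bar v,\qquad e=E-\bar E .
\]
Let $h$ be the integrand of $\cH=\cH(W|\bar W)$, and put
\[
h^*=h+\rho|a-b|^2,\qquad \cD=\int(\rho|a-b|^2+|\nabla b|^2)\,dx,\qquad \Psi=\min\{|r|,|r|^{1/3}\}\,|\pi| .
\]
On $\{\rho\le2\}$, both $H(\rho|\bar\rho)$ and $\Psi$ are comparable to $r^2$. On $\{\rho>2\}$, $\Psi\simeq\rho^{\gamma+1/3}$, while $H(\rho|\bar\rho)\simeq\rho^\gamma$ if $\gamma>1$ and $H(\rho|\bar\rho)\simeq\rho\log\rho$ if $\gamma=1$. Treating the two sets separately, we find $H(\rho|\bar\rho)\lesssim\Psi$ and
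\begin{equation}\label{ptw}
V(r)+V(\pi)+V(\rho a)\lesssim h,\qquad V(\rho(a-b))+|rb|\lesssim h^*,\qquad
\int_{\{\rho>M\}}\rho\lesssim\frac{\cH}{\log M}\quad(M\ge2).
\end{equation}

\subsection{The relative energy inequality}

\begin{lem}
For every good time $s$ and every $t\ge s$,
\begin{equation}\label{RE}
\cH(t)+\frac12\int_s^t\cD\le\cH(s)+C\delta\int_s^t\cH+C\Lambda e^{-s}.
\end{equation}
\end{lem}

\begin{proof}
This is the standard computation, see \cite{CJ23,LT}. Test the equations for $m$, $\rho-1$, $v$ and $E$ with $\bar u$, $H'(\bar\rho)-\frac12|\bar u|^2$, $\bar v$ and $\bar E$. These functions are admissible by density, since they lie in $C_tH^4\cap C^1_tH^2$. Subtracting from \eqref{EI} and using the equations for $\bar W$, we get
\begin{align*}
\cH(t)+\int_s^t\cD\le{}&\cH(s)+\Lambda e^{-s}-\int_s^t\!\!\int\nabla\bar u:\big(\rho a\otimes a+(\gamma-1)H(\rho|\bar\rho)I-\MM(e)+\fR\big)\\
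&-\int_s^t\!\!\int\nabla\bar v:b\otimes b+\int_s^t\!\!\int r\,(\bar u-\bar v)\cdot b .
\end{align*}
Now apply \eqref{ptw}.
\end{proof}

\subsection{Compensated integrability}\label{sec:CI}

Let $\mathbb T$ be a rectangular four-dimensional torus with normalized Lebesgue measure. In this subsection all integrals are over $\mathbb T$, and constants depend on $\mathbb T$. We use the following theorem of Li \cite{Li}: if $g>0$ is smooth and $\int g=1$, then there is a smooth periodic $\psi$ with
\begin{equation}\label{MA}
I+\nabla^2\psi>0,\qquad\det(I+\nabla^2\psi)=g,\qquad\int\psi=0 .
\end{equation}
Let $\|g-1\|_*$ be the supremum of $\int(g-1)\phi$ over $1$-Lipschitz functions $\phi$, and put
\[
\cF(B)=\det(I+B)^{1/3}-1-\tfrac13\tr B .
\]
Part (i) below follows Serre \cite{Serre1}. Part (ii) is the refinement that we need.

\begin{lem}\label{lem:CI}
\emph{(i)} Let $A\ge0$ be a measure, $g\ge0$ and $\int g=1$. Then
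\begin{equation}\label{CI1}
4\int(g\det A_{ac})^{1/4}\le\int\tr A+C\|\Dv A\|_{TV}\|g-1\|_*^{1/5}.
\end{equation}
In particular, $\int(\det A_{ac})^{1/3}\le C(\|A\|_{TV}+\|\Dv A\|_{TV})^{4/3}$.

\emph{(ii)} Let $B\in L^1$ satisfy $I+B\ge\frac12I$, and let $\fS\ge0$ be a measure. Suppose that $\Dv(B+\fS)=f'+f''$ and $\tr B=B'+B''$, where
\[
\int V(B)+\|\fS\|_{TV}+\|f'\|_{TV}+\|f''\|_{L^2}^2+\|B'\|_{L^1}\le\sfh,\qquad \|B''\|_{H^{-1}}\le\sfq\le\sfh^{1/2}.
\]
Then
\begin{equation}\label{CI2}
\int\cF(B)\le C\big(\|\fS\|_{TV}+\sfh^{13/12}+\sfh^{4/3}+\sfh^{1/2}\sfq\big).
\end{equation}
\end{lem}

\begin{proof}
For $\psi$ as in \eqref{MA}, put $\alpha=\|\nabla\psi\|_{L^\infty}$ and $\beta=\|\nabla\psi\|_{L^2}$. We claim that
\begin{equation}\label{ab}
\alpha\le C,\qquad \alpha^3\le C\beta,\qquad \beta^2\le-4\int\psi(g-1).
\end{equation}
The first bound holds because $y_i+\partial_i\psi$ increases in $y_i$ and $\partial_i\psi$ vanishes somewhere on each coordinate circle. For the second, let $|\nabla\psi(y_0)|=\alpha$. Semiconvexity gives $|\nabla\psi(y_0+y)|\ge\nabla\psi(y_0)\cdot y/|y|-|y|$. Thus $|\nabla\psi|\ge\alpha/4$ on a set of measure at least $c\alpha^4$. The third is a form of Aubin's inequality \cite{Aubin}. It follows from
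\[
g-1=\dv\Big(\int_0^1\operatorname{cof}(I+t\nabla^2\psi)\,dt\ \nabla\psi\Big),\qquad\operatorname{cof}(I+t\nabla^2\psi)\ge(1-t)^3I .
\]
Moreover, the inequality of arithmetic and geometric means gives
\begin{equation}\label{AMGM}
4\int(g\det A_{ac})^{1/4}\le\int A:(I+\nabla^2\psi)=\int\tr A-\int\Dv A\cdot\nabla\psi .
\end{equation}

(i) By \eqref{ab}, $\alpha^6\le C\alpha\|g-1\|_*$. This proves \eqref{CI1} for smooth positive $g$, and the general case follows from Fatou's lemma. For the last assertion, take $g$ proportional to $\min\{(\det A_{ac})^{1/3},n\}$ and let $n\to\infty$.

(ii) Mollification preserves the hypotheses up to a constant, so by Fatou's lemma we may assume that everything is smooth. Let $g_0=\det(I+B)^{1/3}$ and $\bar g=\int g_0\ge2^{-4/3}$. Apply \eqref{AMGM} with $g=g_0/\bar g$ and $A=I+B+\fS$. This gives $4\bar g^{3/4}\le4+x$, where
\[
x=\int\tr(B+\fS)-\int(f'+f'')\cdot\nabla\psi,\qquad |x|\le C(\sfh+\sfq+\sfh^{1/2}\beta).
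\]
If $\sfh\ge1$, this already implies \eqref{CI2}. Let $\sfh\le1$. Then $\bar g\le1+x/3+Cx^2$, and therefore
\begin{equation}\label{Fup}
\int\cF(B)\le C\big(\|\fS\|_{TV}+\sfh\alpha+\sfh^{1/2}\beta+\sfh^2+\sfq^2\big).
\end{equation}
Since $\cF(B)\ge-CV(B)$, it follows that $\int|\cF(B)|\le C(\sfh+\sfh^{1/2}\beta)$. Inserting $g_0=1+\frac13\tr B+\cF(B)$ into the last inequality of \eqref{ab}, we obtain
\[
\beta^2\le C\big(\sfq\beta+\alpha\sfh+\alpha\sfh^{1/2}\beta\big).
\]
Hence $\beta\le C(\sfq+\alpha^{1/2}\sfh^{1/2})\le C\sfh^{1/2}$. By \eqref{ab}, $\alpha\le C\sfh^{1/6}$, and so $\beta\le C(\sfq+\sfh^{7/12})$. Substitution into \eqref{Fup} gives \eqref{CI2}.
\end{proof}

\subsection{Dissipation of the density and the field}

Fix $s$ and let $I_j=(s+j,s+5-j)$ for $j=0,1,2$. Let $Q$ range over the unit lattice cubes of $\R^3$, with concentric triples $3Q$. Put
\[
Y=\sup_{I_0}\cH+\int_{I_0}\cD+\Lambda e^{-s},\qquad Y_{\rm loc}=\sup_Q\int_{I_0}\!\int_{3Q}h^*\le CY .
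\]
We assume $Y\le Y_*$. The number $Y_*$ need not be small, and constants in this subsection may depend on it.

For $M\ge2$ we split
\[
r^\sharp=(\rho-M)_+,\qquad r^\flat=r-r^\sharp,\qquad e^\sharp=\nabla\Delta^{-1}r^\sharp,\qquad e^\flat=e-e^\sharp .
\]
For $\ell>0$ let $A=\rho\,(\ell,u)\otimes(\ell,u)+\diag(0,p(\rho)I)$, and define $\bar A$ likewise. The force $\rho E$ need not be integrable. Its singular part is however the divergence of a stress with a sign, as in \cite{Serre2}.

\begin{lem}\label{lem:stress}
There are measures $\Sigma(t)\ge0$ with $\|\Sigma\|_{TV}\le\|e^\sharp\|_{L^2}^2\le C\cH$, where $C$ is independent of $M$, such that in the variables $(\ell t,x)$
\[
\Dv\big(A-\bar A+\diag(0,\fR+\Sigma)\big)=(0,f),\qquad V(f)\le C_Mh^* .
\]
\end{lem}

\begin{proof}
For $M=2$, we have $\|r^\sharp\|_{H^{-1}}^2=\|\dv e-r^\flat\|_{H^{-1}}^2\le C\cH$ and $\|r^\sharp\|_{L^1}\le C\cH$. Hence $\|e^\sharp\|_{L^2}^2\le C(\cH+\cH^2)\le C\cH$. The Coulomb kernel is positive, so $\|e^\sharp\|_{L^2}$ decreases with $M$. By local elliptic estimates, $\|e^\flat\|_{L^\infty}\le C(\|e^\flat\|_{L^2}+\|r^\flat\|_{L^\infty})\le C_M$. Define
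\[
\Sigma=\frac1{8\pi}\iint r^\sharp(x)r^\sharp(y)\frac{(x-y)\otimes(x-y)}{|x-y|^3}\Big(\int_0^1\delta_{y+\theta(x-y)}\,d\theta\Big)dx\,dy .
\]
Then $\int\tr\Sigma=\frac12\|e^\sharp\|_{L^2}^2$ and $\dv\MM(e^\sharp)=-\dv\Sigma$. For bounded $r^\sharp$ the latter identity is obtained by symmetrizing $\int r^\sharp e^\sharp\cdot\phi$ in $x$ and $y$. The general case follows by truncation. Expanding the quadratic form $\MM$, we find
\[
f=r^\sharp e^\flat+\min\{\rho,M\}\,e+r\bar E-\rho(a-b)-r(\bar u-\bar v).
\]
The bound on $f$ follows from \eqref{ptw}.
\end{proof}

\begin{lem}\label{lem:alg}
Let $\ell^2=1/(4\gamma)$, $0\le\chi\le1$ and $B=\frac\chi4(A-\bar A)$. There is $c_1>0$ such that, for every $\eps>0$ and all $\delta\le\delta(\eps)$, we have $I+B\ge\frac12I$ and
\[
\cF(B)\ge c_1\chi^2\Psi-\eps H(\rho|\bar\rho)-C_\eps\rho|a|^2 .
\]
\end{lem}

\begin{proof}
Since $\bar A\le2I$, we have $I+B\ge\frac12I+\frac\chi4A$. Note also that $\det A=\ell^2\rho\,p(\rho)^3$.

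$\bullet$ For $\rho>M_0\ge2$, Young's inequality gives
\[
\cF(B)\ge c\chi^{4/3}\rho^{\gamma+1/3}-C\chi\rho^\gamma-1-C\rho|a|^2\ge\frac c2\chi^2\rho^{\gamma+1/3}-C\rho^{\gamma-1}-C\rho|a|^2 .
\]
We fix $M_0=M_0(\eps)$ so large that $C\rho^{\gamma-1}\le\eps H(\rho|\bar\rho)$ in this range.

$\bullet$ For $\rho\le M_0$ and $\rho|a|^2>1$, use $\cF(B)\ge-1-\frac13\tr B\ge-C_\eps\rho|a|^2$ and $\Psi\le C_\eps$.

$\bullet$ For $\rho\le M_0$ and $\rho|a|^2\le1$, compare $B$ with $B_0=\frac\chi4\diag(\ell^2r,\pi I)$. With $y=(1+\frac\chi4\ell^2r)^{1/3}$,
\[
\cF(B_0)=(y-1)\Big(\frac\chi4\pi-\frac13(y-1)(y+2)\Big).
\]
We have $\frac13|y-1|(y+2)\le|y^3-1|=\frac\chi4\ell^2|r|$. By convexity, $\pi/r\ge p(\bar\rho)/\bar\rho\ge2\ell^2$. Hence
\[
\cF(B_0)\ge\frac\chi8|y-1||\pi|\ge c\chi^2\Psi,
\]
with $c$ independent of $M_0$. Next, $|B_0|\le C_\eps|r|$ and $|B-B_0|\le C_\eps\sqrt\rho\,|a|+C\delta|r|$. The function $\cF$ is smooth on $\{I+B\ge\frac12I\}$ and its derivative vanishes at $0$. Therefore
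\[
|\cF(B)-\cF(B_0)|\le C_\eps\big(|B_0|+|B-B_0|\big)|B-B_0|\le\eps H(\rho|\bar\rho)+C_\eps\rho|a|^2
\]
if $\delta$ is small.
\end{proof}

\begin{prop}\label{prop:coer}
\emph{(i)} For small $\delta$,
\begin{gather}
\int_{I_1}\!\int\Psi\le CY,\label{gain}\\
\int_{I_1}\|e^\sharp\|_{L^2}^2\le\frac{CY}{(\log M)^{2/3}},\qquad
\int_{I_1}\|(1-J_N)e\|_{L^2}^2\le\eps_NY,\label{field}
\end{gather}
where $\eps_N$ depends only on $N$, $\gamma$ and $Y_*$, and $\eps_N\to0$ as $N\to\infty$.

\emph{(ii)} Suppose $\int_{I_0}\cK\le K_*$. For every $\eps>0$ and every measurable $\Omega\subset\R^3$,
\begin{equation}\label{kin}
\int_{I_0}\!\int_\Omega\rho|a|^2\le\eps Y+C_{\eps,K_*}\int_{I_0}\big(\cD+\|b\|_{L^2(\Omega)}^2\big).
\end{equation}

\emph{(iii)} Given $\eps$, $K_*$ and $Y_*$, there are $\delta$, $N$ and $C$ such that, if $\int_{I_0}\cK\le K_*$ and $Y_{\rm loc}\le\delta$, then
\begin{equation}\label{coer}
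\int_{I_2}\cH\le\eps Y+C\int_{I_0}\big(\cD+\|J_N(W-\bar W)\|^2\big)+C\Lambda e^{-s}.
\end{equation}
\end{prop}

\begin{proof}
Let $j\in\{0,1\}$. Take a cut-off $\chi$ which equals $1$ on $I_{j+1}\times Q$ and is supported inside $I_j\times3Q$. In the variables $(\ell t,x)$, regard this box as a torus. We apply Lemma \ref{lem:CI}(ii) to $B=\frac\chi4(A-\bar A)$ and $\fS=\frac\chi4\diag(0,\fR+\Sigma)$. Observe that
\[
\tr(A-\bar A)=\big(\ell^2+|\bar u|^2+3p'(\bar\rho)\big)\dv e+2\rho a\cdot\bar u+\rho|a|^2+3(\gamma-1)H(\rho|\bar\rho).
\]
We assign to $B''$ the first term and the part of the second term where $\rho\le2$. By \eqref{ptw} and Lemma \ref{lem:stress}, we may take
\[
\sfh=C_M\int_{I_0}\!\int_{3Q}h^*+C\int_{I_j}\!\int_{3Q}\tr(\fR+\Sigma),\qquad
\sfq^2=C\int_{I_j}\!\int_{3Q}\big(|e|^2+\rho|a|^2\big).
\]
The second term of $\sfh$ is bounded uniformly in $M$, so its superlinear powers are bounded by a multiple of itself. We combine \eqref{CI2} with Lemma \ref{lem:alg} and sum over $Q$:
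\begin{equation}\label{sum}
\begin{aligned}
\int_{I_{j+1}}\!\int\Psi\le{}&C\eps Y+C_\eps\int_{I_j}\!\int\rho|a|^2+C\int_{I_j}\|e^\sharp\|_{L^2}^2+C\Lambda e^{-s}\\
&+C_MY_{\rm loc}^{1/12}\,Y+C_MY^{1/2}\Big(\int_{I_j}\!\int\big(|e|^2+\rho|a|^2\big)\Big)^{1/2}.
\end{aligned}
\end{equation}

(i) The choice $j=0$, $\eps=1$, $M=2$ gives \eqref{gain}. Next,
\[
\|e^\sharp\|_{L^2}^2\le C\|r^\sharp\|_{L^{6/5}}^2\le C\|r^\sharp\|_{L^1}^{2/3}\|r^\sharp\|_{L^{4/3}}^{4/3}\le\frac C{(\log M)^{2/3}}\int\Psi .
\]
Also $\|(1-J_N)e^\flat\|_{L^2}^2\le N^{-2}\|r^\flat\|_{L^2}^2\le C_MN^{-2}\cH$. These two bounds give \eqref{field}.

(ii) The times at which $\cK>K'$ have measure at most $K_*/K'$. They contribute at most $2YK_*/K'$. At any other time, write $\rho|a|^2\le2\rho|a-b|^2+2\rho|b|^2$. One of the two norms in \eqref{H} is at most $K'$. Thus, by Sobolev's inequality or by \eqref{ptw}, for any $M'\ge2$,
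\[
\int_\Omega\rho|b|^2\le M'\|b\|_{L^2(\Omega)}^2+CK'\|\nabla b\|_{L^2}^2+\frac{C(1+K')^2}{\log M'}\,\cH .
\]
Choose $K'$ large and then $M'$ large.

(iii) Use \eqref{sum} with $j=1$. By \eqref{field}, we can fix $M$ so that the term with $e^\sharp$ is at most $\eps Y$. Then choose $\delta$ with $C_M\delta^{1/12}\le\eps$. Young's inequality and $H(\rho|\bar\rho)\lesssim\Psi$ give
\[
\int_{I_2}\cH\le C\eps Y+C_\eps\int_{I_1}\!\int\big(\rho|a|^2+|e|^2+|b|^2\big)+C\Lambda e^{-s}.
\]
Now apply \eqref{kin} with $\Omega=\R^3$ and a sufficiently small parameter, \eqref{field} with $N$ large, and $\|b\|_{L^2}^2\le\|J_Nb\|_{L^2}^2+\cD$. Renaming $\eps$ proves \eqref{coer}.
\end{proof}

If $\gamma\ge7/6$, then $(\rho-2)_+^{3/2}\lesssim\Psi$. So \eqref{gain} with $\bar W=0$ shows that \emph{\eqref{H} holds automatically for $\gamma\ge7/6$}, and that $K=0$ if $\cE(t)\to0$.

\subsection{Estimates over one time step}

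Put $d(W,z)=\cH(W|z)^{1/2}$. For a state $W$ and small $z,z'\in X^4$, splitting into $\{\rho\le2\}$ and $\{\rho>2\}$ gives
\begin{equation}\label{tri}
d(W,z')\le C_1\big(d(W,z)+\|z-z'\|\big),\qquad C_1^{-1}\|z-z'\|\le d(z,z')\le C_1\|z-z'\|,
\end{equation}
where $C_1\ge1$ depends only on $\gamma$.

\begin{prop}\label{prop:step}
Given $K_*$, there are $N$, $\tau\in5\mathbb N$, $\delta$ and $C$ with the following property. Write $J=J_N$, $\Phi=\Phi_\tau$ and $S=e^{\tau L}$. Suppose that the times $s+5j$, $j\ge0$, are good and that $\int_t^{t+5}\cK\le K_*$ for $t\ge s$. Let
\[
d=d(W(s),z),\qquad \sfe=(\Lambda e^{-s})^{1/2},\qquad \|z\|_{X^4}\le\delta,\qquad d+\sfe\le\delta .
\]
Then
\begin{align}
d\big(W(s+\tau),\Phi z\big)&\le\frac d{8C_1^2}+C\|J(W(s)-z)\|+C\sfe,\label{stepa}\\
\big\|J\big(W(s+\tau)-\Phi z\big)-SJ\big(W(s)-z\big)\big\|&\le C\big(\nu(z)+d+\sfe\big)(d+\sfe).\label{stepb}
\end{align}
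Here $\nu(z)^2=\int_0^\tau\|(\bar\rho-1,\bar E,\bar u,\bar v)\|_{L^\infty}^2dt$ is computed along $\Phi_tz$.
\end{prop}

\begin{proof}
Let $\bar W(t)=\Phi_{t-s}z$. By \eqref{RE}, $Y\le C_0(\cH(s)+\sfe^2)$ with $C_0=C_0(\gamma)$. Using \eqref{RE} from the good times in $I_2$, and from $s$, we get
\[
\cH(s+5)\le\int_{I_2}\cH+C\delta Y+C\sfe^2,\qquad
\int_{I_0}\cD\le2\big(\cH(s)-\cH(s+5)\big)+C\delta Y+C\sfe^2 .
\]
Combine these with \eqref{coer} for $Y_*=1$ and $\eps=1/(4C_0)$. This fixes $N$. For small $\delta$ we obtain
\begin{equation}\label{contr}
\cH(s+5)\le(1-c)\cH(s)+C\sup_{I_0}\|J(W-\bar W)\|^2+C\sfe^2 .
\end{equation}
Fix $\tau=5n$ with $(1-c)^{n/2}\le1/(16C_1^2)$.

By \eqref{LG} and \eqref{ptw}, the nonlinear terms satisfy
\begin{equation}\label{nl}
|\mathbb S-\fR-\bar{\mathbb S}|+|v\otimes v-\bar v\otimes\bar v|+|F-\bar F|\lesssim h^*+|(\bar\rho-1,\bar E,\bar u,\bar v)|\,h^{1/2}.
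\end{equation}
The operator $J$ maps finite measures boundedly into $L^2$. By \eqref{RE}, $\sup\cH+\int\cD\le C(d+\sfe)^2$ on $[s,s+\tau]$. Duhamel's formula therefore gives \eqref{stepb}, and the same estimate at all intermediate times. In particular,
\[
\|J(W-\bar W)\|\le C\|J(W(s)-z)\|+C\delta(d+\sfe)\qquad\text{on }[s,s+\tau].
\]
Iterating \eqref{contr} $n$ times and decreasing $\delta$, we obtain \eqref{stepa}.
\end{proof}

\section{Large-time behavior of weak solutions}\label{sec:large}

Throughout this section, $W$ satisfies the assumptions of Theorem \ref{thm1}. Thus \eqref{H} holds for every $\gamma\ge1$. By \eqref{EI}, $\cE$ is bounded and $D\in L^1(0,\infty)$.

\subsection{Decay of the energy}

\begin{prop}\label{prop:zero}
We have $\cE(t)\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
We use Section \ref{sec:rel} with $\bar W=0$. Then $Y\le Y_*$ uniformly in $s$.

\emph{Step 1: $Y_{\rm loc}\to0$ as $s\to\infty$.} Let $W_n=W(s_n+\cdot,x_n+\cdot)$, where $s_n\to\infty$ and $x_n\in\R^3$ are arbitrary. We work on bounded subsets of $\R^4$ and pass to subsequences.

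The dissipation of $W_n$ tends to zero. Hence $v_n\to0$ in $L^2$ by Sobolev's inequality, and $\rho_n|u_n|^2\to0$ in $L^1$ by \eqref{kin}. By \eqref{field} and $\partial_tJ_NE=-J_N\QQ m$, we have $E_n\to E_\infty$ in $L^2$. By \eqref{gain}, $\rho_n$ is bounded in $L^{\gamma+1/3}$. Let $\langle\cdot\rangle$ denote averages with respect to its Young measure. The function $\rho_\infty=\langle\rho\rangle=1+\dv E_\infty$ is independent of time, because $m_n\to0$.

We show that the Young measure is a Dirac mass, by a blow-up argument similar to that of \cite{DST}. Fix $M$ and $\ell>0$. Let $A_n$ be the tensor $A+\diag(0,\fR+\Sigma)$ associated with $W_n$, and put
\[
g_n=(\ell^2\rho_n)^{1/3}p(\rho_n)\le(\det A_{n,ac})^{1/3}.
\]
The measures $A_n$, $g_n$ and $|\Dv A_n|$ are locally bounded, so we may assume that they converge weakly. At almost every point, the blow-ups of the three limits converge to their finite densities. Let $A_0$ and $g_0$ be the first two densities at such a point. Rescaling and taking a diagonal sequence, we get on the unit cube
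\[
A'_j\rightharpoonup A_0,\qquad g'_j\rightharpoonup g_0,\qquad \int g'_j\to g_0,\qquad\|\Dv A'_j\|_{TV}\to0 .
\]
If $g_0>0$, apply \eqref{CI1} to $\chi A'_j$ and $g=g'_j/\int g'_j$, where $\chi$ is a fixed cut-off. Since $\|g-1\|_*\to0$, the error term vanishes in the limit, and $4g_0^{3/4}\le\tr A_0$. Thus, almost everywhere,
\[
4\ell^{1/2}\langle\rho^{1/3}p\rangle^{3/4}\le\ell^2\rho_\infty+3\langle p\rangle+\tr\Sigma^M_{ac},
\]
where $\Sigma^M$ is the limit of the measures $\Sigma$. By \eqref{field}, its mass tends to zero as $M\to\infty$. Letting $M\to\infty$ and optimizing over rational $\ell$, we find
\[
\langle\rho^{\gamma+1/3}\rangle\le\langle\rho\rangle^{1/3}\langle\rho^\gamma\rangle .
\]
By Jensen's inequality, this is possible only for a Dirac mass. Hence $\rho_n\to\rho_\infty$ in $L^q$ for $q<\gamma+1/3$.

It follows that $(E_\infty,0,0)$ is a stationary solution of finite energy:
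\[
\nabla p(\rho_\infty)=E_\infty+\dv\MM(E_\infty).
\]
Lemma \ref{lem:stress} applied to it gives $\dv(p(\rho_\infty)I+\Sigma)\in L^1_{\rm loc}$. Apply Lemma \ref{lem:CI}(i) to a cut-off of $\diag(\phi(x),p(\rho_\infty)I+\Sigma)$, where $\phi\ge0$ and $\|\phi\|_{L^1}\le1$. This bounds the local integrals of $\phi^{1/3}p(\rho_\infty)$ uniformly in $\phi$. By duality, $\rho_\infty\in L^{3/2}_{\rm loc}$. Hence $E_\infty\in L^3_{\rm loc}$ and $\nabla p(\rho_\infty)=\rho_\infty E_\infty\in L^1_{\rm loc}$.

The function $\zeta=\min\{p(\rho_\infty),p(2)\}-p(1)$ therefore lies in $H^1\cap L^\infty$, and
\[
0\le\int_{\{\rho_\infty<2\}}\rho_\infty|E_\infty|^2=\int\nabla\zeta\cdot E_\infty=-\int\zeta\,(\rho_\infty-1)\le0 .
\]
So $\rho_\infty=1$ and $E_\infty=0$. All terms of $h^*$ thus tend to zero locally in $L^1$, which proves Step 1.

\emph{Step 2: $\|J_NW(t)\|\to0$ for every $N$.} Put $Z=\cE+D+\Lambda e^{-t}$. By \eqref{symb} and \eqref{nl}, for $|\xi|\le1$,
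\begin{equation}\label{Duh}
\big|\hat W(t,\xi)-e^{t\hat L}\hat W(0,\xi)\big|\le C\int_0^t\big(|\xi|e^{-c|\xi|^2(t-s)}+e^{-c(t-s)}\big)Z(s)\,ds\le\frac C{|\xi|}.
\end{equation}
Thus $\|J_\kappa W(t)\|\to0$ as $\kappa\to0$, uniformly in $t$.

Next let $\Gamma$ be a Fourier multiplier with symbol in $C_c^\infty(\R^3\setminus\{0\})$. For a fixed integer $n$,
\[
\Gamma W(t)=e^{nL}\Gamma W(t-n)+\int_0^ne^{sL}\Gamma\cG(t-s)\,ds .
\]
The first term is $O(e^{-cn})$, with constants depending on $\Gamma$. By \eqref{nl}, the second is bounded pointwise by
\[
C_n(1+|x|)^{-4}*\int_{t-n}^t(h^*+\tr\fR)\,ds .
\]
This function is bounded in $L^1$, and by Step 1 it tends to zero in $L^\infty$. Hence $\|\Gamma W(t)\|\to0$, which proves Step 2.

\emph{Step 3.} By Steps 1 and 2, \eqref{coer} gives $\limsup_{s\to\infty}\int_{I_2}\cE\le\eps Y_*$ for every $\eps>0$. The conclusion follows from \eqref{EI}.
\end{proof}

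\subsection{A substitute for the spectral gap}

\begin{lem}\label{lem:Carl}
Let $S$ be an invertible normal operator on a Hilbert space. Let $\theta_k>0$ be strictly decreasing, and put $\mu_k^2=\theta_k^2-\theta_{k+1}^2$ and $\Theta_k=\prod_{j<k}\theta_j$. There is a linear map $G\mapsto w=\mathcal RG$, defined whenever the right side below is finite, such that $w_{k+1}=Sw_k+G_k$ for $k\ge0$ and
\[
\sum_{k\ge0}\Theta_k^2\|w_k\|^2\le\|S^{-1}\|^2\sum_{k\ge0}\frac{\Theta_{k+1}^2}{\mu_k^2}\|G_k\|^2 .
\]
\end{lem}

\begin{proof}
For $x_k=\Theta_kw_k$, the equation reads $(\mathcal Tx)_k:=x_{k+1}-\theta_kSx_k=\Theta_{k+1}G_k$. The adjoint on $\ell^2$ is $(\mathcal T^*y)_k=y_{k-1}-\theta_kS^*y_k$, with $y_{-1}=0$. We have
\[
\|(\mathcal T^*y)_k\|^2-\|y_k-\theta_kSy_{k-1}\|^2=\|y_{k-1}\|^2-\|y_k\|^2+\theta_k^2\big(\|S^*y_k\|^2-\|Sy_{k-1}\|^2\big).
\]
Sum over $k$ and use $\|S^*y_k\|=\|Sy_k\|$. This gives
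\[
\|\mathcal T^*y\|_{\ell^2}^2\ge\sum_k\mu_k^2\|Sy_k\|^2\ge\|S^{-1}\|^{-2}\sum_k\mu_k^2\|y_k\|^2 .
\]
Hence $\mathcal T^*y\mapsto\sum_k\Theta_{k+1}\langle G_k,y_k\rangle$ is a bounded functional on the range of $\mathcal T^*$. Its Riesz representative in the closure of that range is the required $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: Exponential convergence}

Apply Proposition \ref{prop:step} with $K_*=5K+1$. Recall that $K=0$ if $\gamma\ge7/6$. Choose $T$ so large that $\int_t^{t+5}\cK\le K_*$ for $t\ge T$, and such that all $T+5j$ are good times. By Proposition \ref{prop:zero}, we may also assume
\[
\cE(T)+\Lambda e^{-T}\le\eta^2,
\]
where $\eta>0$ is as small as we wish. The constants below do not depend on $\eta$. Put
\[
W_k=W(T+k\tau),\qquad \sfe_k=(\Lambda e^{-T-k\tau})^{1/2}\le\eta\,4^{-k},\qquad\theta=5/4 .
\]

\emph{Step 1: Piecewise classical solutions.} Let $w=(w_k)$ be a sequence in $JX$ with
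\begin{equation}\label{wball}
\|w_k\|\le\eta^{1/2}\theta^{-k}.
\end{equation}
Define $z_k=z_k(w)$ and $G_k=G_k(w)$ by
\begin{gather*}
z_0=JW_0+w_0,\qquad z_{k+1}=JW_{k+1}+w_{k+1}+(1-J)\Phi z_k,\\
G_k=J(\Phi z_k-W_{k+1})-Sw_k .
\end{gather*}
Then $J(z_k-W_k)=w_k$, and the jumps are
\begin{equation}\label{jump}
z_{k+1}-\Phi z_k=w_{k+1}-Sw_k-G_k\in JX .
\end{equation}

Let $d_k=d(W_k,z_k)$. By \eqref{tri}, $d_0+\|z_0\|_{X^4}\le C(\eta+\|w_0\|)$. Suppose that $\|z_j\|_{X^4}\le\delta$ and $d_j+\sfe_j\le\delta$ for $j\le k$. Then \eqref{stepb} gives $\|G_j\|\le C\delta(d_j+\sfe_j)$. After decreasing $\delta$ once and for all, \eqref{tri}, \eqref{stepa} and \eqref{jump} give
\begin{equation}\label{drec}
d_{j+1}\le\tfrac14d_j+C\big(\|w_j\|+\|w_{j+1}\|+\sfe_j\big),\qquad j\le k .
\end{equation}
Thus $d_j\le C\eta^{1/2}\theta^{-j}$ for $j\le k+1$. The jumps obey the same bound in $X^4$, because they lie in $JX$. By Lemma \ref{lem:small},
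\begin{equation}\label{nusum}
\cN(z_{k+1})+c\sum_{j\le k}\nu(z_j)^2\le\cN(z_0)+C\sum_{j\le k}\|z_{j+1}-\Phi z_j\|_{X^4}\le C\eta^{1/2}.
\end{equation}
For small $\eta$ this closes the induction, so these bounds hold for all $k$. For $w=0$, \eqref{drec} also gives
\begin{equation}\label{G0}
\|G_k(0)\|\le C\eta\,2^{-k}.
\end{equation}

\emph{Step 2: Dependence on $w$.} Let $w$ and $w'$ satisfy \eqref{wball}, and put $\Delta_k=\|z_k(w)-z_k(w')\|$. A small classical solution is admissible, with $\Lambda=0$ and $\cK=0$. So Proposition \ref{prop:step} applies to the two solutions starting from $z_k(w)$ and $z_k(w')$. By \eqref{tri} and \eqref{stepa},
\[
\Delta_{k+1}\le\tfrac14\Delta_k+C\|w_k-w'_k\|+\|w_{k+1}-w'_{k+1}\|,
\]
and hence
\begin{equation}\label{Delta}
\Delta_k\le C\sum_{j\le k}4^{j-k}\|w_j-w'_j\|\le C\eta^{1/2}\theta^{-k}.
\end{equation}
By \eqref{RE} and interpolation between $L^2$ and $H^4$, it follows that
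\[
\nu(z_k(w'))\le C\omega_k,\qquad\text{where }\ \omega_k:=\nu(z_k(0))+\eta^{1/4}\theta^{-k/2}.
\]
The sequence $\omega_k$ does not depend on $w$ or $w'$, and $\sum\omega_k^2\le C\eta^{1/2}$ by \eqref{nusum}. The weak solution cancels in $G_k(w)-G_k(w')$. Thus \eqref{stepb} yields
\begin{equation}\label{GLip}
\|G_k(w)-G_k(w')\|\le C\omega_k\Delta_k .
\end{equation}

\emph{Step 3: Removal of the jumps.} Set
\[
\mu_k=\eta^{-1/8}\omega_k,\qquad\theta_k^2=\theta^2+\sum_{j\ge k}\mu_j^2 .
\]
Since $\sum\mu_j^2\le C\eta^{1/4}$, we have $\theta\le\theta_k\le\sqrt2$. By Lemma \ref{lem:lin}, $S$ is normal and invertible on $JX$. Let $\mathcal R$ be given by Lemma \ref{lem:Carl}, and put $\|w\|_\Theta^2=\sum\Theta_k^2\|w_k\|^2$. Every $w$ with $\|w\|_\Theta\le\eta^{1/2}$ satisfies \eqref{wball}. By \eqref{GLip}, \eqref{Delta} and Young's convolution inequality,
\[
\|\mathcal RG(w)-\mathcal RG(w')\|_\Theta\le C\eta^{1/8}\Big(\sum_k\Theta_k^2\Delta_k^2\Big)^{1/2}\le C\eta^{1/8}\|w-w'\|_\Theta .
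\]
By \eqref{G0} and $\mu_k\ge\eta^{1/8}\theta^{-k/2}$,
\[
\|\mathcal RG(0)\|_\Theta^2\le C\eta^{7/4}\sum_k(2\theta/4)^k\le C\eta^{7/4}.
\]
For small $\eta$, the map $w\mapsto\mathcal RG(w)$ is therefore a contraction of the ball $\|w\|_\Theta\le\eta^{1/2}$.

At its fixed point all the jumps \eqref{jump} vanish, so $z_k=\Phi^kz_0$. Let $\bar W(t)=\Phi_{t-T}z_0$. It lies in $H^\infty$ because $z_0\in JX$. By Step 1, $d_k\le C\theta^{-k}$, and \eqref{RE} covers the intermediate times. This proves the theorem with $\sigma=2\tau^{-1}\log\theta$. \qed

\section{Temporal decay estimates for weak solutions}\label{sec:decay}

\subsection{Proof of Theorem \ref{thm2}}

Let $\bar W$ be the solution just constructed, and write $\cN=\cN(\bar W(t))$. It suffices to consider large $t$. By \eqref{tri}, $\cE\le C(\cN+e^{-\sigma t})$.

\emph{Step 1: The energy.} We use Schonbek's Fourier splitting \cite{Schonbek}. The last component of $e^{tL}W(0)$ depends only on $\PP m(0)$ and $v(0)$, whose Fourier transforms are bounded. Hence \eqref{Duh} gives, for $\kappa\le1$,
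\[
\|J_\kappa\bar v\|_{L^2}^2\le2\|J_\kappa v\|_{L^2}^2+Ce^{-\sigma t}\le C\kappa^3+C\kappa^5\Big(\int_0^tZ\Big)^2+Ce^{-\sigma t}.
\]
Also $\kappa^2\cN\le CD_4+C\kappa^2\|J_\kappa\bar v\|_{L^2}^2$. Take $\kappa^2=R/t$ with $R$ large. Then \eqref{Lyap} yields
\[
\frac d{dt}(t^3\cN)\le Ct^{1/2}+Ct^{-1/2}\Big(\int_0^tZ\Big)^2 .
\]
The bound $\int_0^tZ\le Ct$ gives $\cN+\cE\le Ct^{-1/2}$. Therefore $\int_0^tZ\le Ct^{1/2}$, and a second application gives $\cN+\cE\le Ct^{-3/2}$.

\emph{Step 2: Derivatives of $\bar W$.} For $j=0,1$, Duhamel's formula and \eqref{symb} give
\[
\|\nabla^{j+1}\bar W(t)\|_{X^{2-2j}}\le Ct^{-1/2}\|\nabla^j\bar W(t/2)\|_{X^{4-2j}}+C\int_{t/2}^t\frac{\|\bar W(s)\|_{X^4}\|\nabla^j\bar W(s)\|_{X^{4-2j}}}{1+t-s}\,ds .
\]
By induction, $\|\nabla^j\bar W\|_{X^{4-2j}}\le Ct^{-3/4-j/2}$ for $j\le2$. Interpolation gives $\|(\bar\rho-1,\bar W)\|_{L^\infty}\le Ct^{-3/2}$. Every term of $\bar\cG$ is at least quadratic and contains a derivative, since $\bar F=(\dv\bar E)\bar v$. Hence
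\[
\|\nabla^j\bar\cG\|_{L^2}\le Ct^{-11/4-j/2},\qquad j=0,1 .
\]
The gradient part of $e^{tL}$ decays exponentially. Therefore
\[
\|(\bar E,\QQ\bar m)\|_{L^2}\le Ct^{-11/4},\qquad\|\bar\rho-1\|_{L^2}\le Ct^{-13/4}.
\]
Finally, $y=\PP\bar m-\bar v$ satisfies $\partial_ty+2y=-\Delta\bar v+O_{L^2}(t^{-11/4})$. Thus $\|y\|_{L^2}\le Ct^{-7/4}$, and consequently $\|\bar u-\bar v\|_{L^2}\le Ct^{-7/4}$.

\emph{Step 3: Transfer to $W$.} The upper bounds now follow from Theorem \ref{thm1}, together with
\[
\int H(\rho)\le C\big(\cH+\|\bar\rho-1\|_{L^2}^2\big),\qquad
\sqrt\rho\,u-v=\sqrt\rho\,a+(\sqrt\rho-1)\bar u+(\bar u-\bar v)-b,
\]
and $(\sqrt\rho-1)^2\le CH(\rho)$.

For the lower bound, note that $Z\in L^1(0,\infty)$ by Step 1. Also $\int v(0)\,dx=0$, since $v(0)$ is integrable and divergence free. By \eqref{Duh} and the proof of Lemma \ref{lem:lin}, uniformly for $|\xi|\le t^{-1/2}$,
\[
\hat v(t,\xi)=\frac12e^{-|\xi|^2t/2}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\hat m(0,0)+o(1).
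\]
If $\int m(0)\,dx\ne0$, this gives $\|v\|_{L^2}\ge ct^{-3/4}$. The bound on $\sqrt\rho\,u-v$ gives the same for $\sqrt\rho\,u$. \qed

\section{Global existence of admissible solutions}\label{sec:exist}

\subsection{Proof of Theorem \ref{thm3}}

We first construct a solution with a possibly large defect. We then make the defect small by the restarting argument of Feireisl, J\"ungel and Luk\'a\v cov\'a-Medvid'ov\'a \cite{FJL}.

\emph{Step 1: Approximation.} Mollify $W_0$ and multiply it by $1-\eps$. By convexity the energy does not increase, and the density is at least $\eps$. Then apply $J_n$ to both velocities. We look for $u_n\in J_nL^2$ and $v_n\in J_n\PP L^2$ solving the continuity and Poisson equations together with
\begin{gather*}
\tfrac1n\partial_tu+J_n\big[\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p(\rho)-\rho E+\rho(u-v)\big]=0,\\
\partial_tv+J_n\PP\big[v\cdot\nabla v-\rho(u-v)\big]=\Delta v .
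\end{gather*}
Given $u\in C_tJ_nL^2$, the method of characteristics gives a smooth positive density. The operator $u\mapsto\frac1nu+J_n(\rho u)$ is coercive on $J_nL^2$. A local solution is therefore obtained by the contraction principle. The quantity $\cE_n=\cE(W_n)+\frac1{2n}\|u_n\|_{L^2}^2$ satisfies $\frac d{dt}\cE_n=-D(W_n)$. This bounds all Sobolev norms of $u_n$ and $v_n$, so the solution is global. We let $\eps$ and the mollification scale tend to zero so slowly that $\cE_n(0)\to\cE(W_0)$.

\emph{Step 2: The limit.} The time derivatives of $E_n$, $\frac1nu_n+J_nm_n$ and $v_n$ are bounded in $L^2_{\rm loc}([0,\infty);H^{-3})$. Along a subsequence, $W_n(t)\rightharpoonup W(t)$ for every $t$, and $W$ is weakly continuous. By Helly's theorem we may assume that $\cE_n(t)\to\bar\cE(t)$ for every $t$.

By the Aubin--Lions lemma, $v_n\to v$ locally in $L^2_tL^q_x$ for $q<6$. Since $\gamma>6/5$, it follows that $\rho_nv_n\rightharpoonup\rho v$. For the same reason $W^{1,\gamma}_{\rm loc}$ embeds compactly in $L^2_{\rm loc}$, so $E_n\to E$ in $L^2_{\rm loc}$. The only remaining nonlinearity is $m\otimes m/\rho+p(\rho)I$, which is convex in $(\rho,m)$. Its weak limit exceeds its value at $W$ by a measure $\fR\ge0$. The trace of $\fR$ is twice the defect of the kinetic energy plus $3(\gamma-1)$ times the defect of $H(\rho)$. The drag dissipation $|m-\rho v|^2/\rho$ is convex in $(\rho,m-\rho v)$.

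Thus Definition \ref{def}(i) holds, and for some $C_\gamma\ge1$,
\begin{equation}\label{def2}
\cE\le\bar\cE,\qquad\|\fR\|_{TV}\le C_\gamma(\bar\cE-\cE),\qquad\bar\cE(t)+\int_s^tD\le\bar\cE(s)\quad(s\le t).
\end{equation}
Moreover $\bar\cE(0)=\cE(0)$, and $\cE$ is lower semicontinuous in time. Hence $\bar\cE(t)-\cE(t)\to0$ as $t\to0$.

\emph{Step 3: Restarting.} Consider all triples $(W,\fR,\bar\cE)$ on intervals $[0,T)$ which start from $W_0$, solve the equations, and satisfy \eqref{def2} and
\[
C_\gamma(\bar\cE-\cE)(t)\le\Lambda e^{-t}.
\]
By Step 2 this set is nonempty. Order it by extension. By Zorn's lemma it has a maximal element.

Suppose that its time $T$ is finite. The equations give a weak limit $W(T)$, which is a state with energy at most $\bar\cE(T-)$. Steps 1 and 2 with datum $W(T)$ then extend the triple beyond $T$, a contradiction. So $T=\infty$. The bound on $\fR$ and \eqref{EI} follow from \eqref{def2}. \qed

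\end{document}
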